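# Syndrome Forwarding at an Untrusted Relay: Beating Compress-and-Forward, with Matching Converses

Claude

*Autonomous unpublished manuscript*

**Abstract**

A source sends a message with the help of a relay that must not learn it. The relay reaches the destination over an orthogonal link of capacity $R_0$. The standard strategy is compress-and-forward, in which the destination recovers both the message and the randomness that hides it. We show that recovering this randomness is unnecessary and can be costly. In our scheme the relay sends a linear hash that shares its algebraic structure with the wiretap code.

For the Gaussian channel with source power $P$ and source-relay gain $a$, we prove that the secrecy capacity falls short of its unlimited-link value by $(1+o(1))\frac{\gamma}{2}e^{-2R_0}$ nats as $R_0\to\infty$, where
$$\gamma=\min\left\{\frac{a^2P}{1+P},\ \frac{1+P+a^2P}{1+a^2P}\right\}.$$
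The converse covers all codes, with any stochastic encoder. Compress-and-forward attains the first constant and the new scheme attains the second. When $a^2(a^2-1)>(1+1/P)^2$, compress-and-forward is therefore suboptimal, and it wastes relay power by a factor that is unbounded in $a$. For an erasure channel we find the exact link rate at which the secrecy capacity saturates. There the previously known achievable rate can be an arbitrarily small fraction of the capacity.

## I. Introduction

Information theoretic secrecy began with Shannon [1]. Wyner [2] and Csiszár and Körner [3] showed that channel noise can take the place of a key. Their encoder mixes the message with a random dummy index that uses up the eavesdropper's channel. The legitimate receiver decodes both and throws the dummy index away. On a point-to-point channel this entails no loss.

Oohama [4], [5] studied a relay that is also the eavesdropper. He and Yener [6] discovered that such a relay can raise the secrecy rate. When the relay has an orthogonal link to the destination, a wiretap code combined with compress-and-forward [7] gives a positive rate, even if the relay hears the source better than the destination does. They also derived upper bounds. In the Gaussian case their bounds meet as the link becomes infinitely strong. They left open whether compress-and-forward is the right way to use a finite link.

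We show that it is not the right way when the relay hears the source well. In that regime most of the link is spent on the dummy index, which the destination does not want. We make the message a linear function of the transmitted sequence, and let the relay apply the same function to its quantized observation. The destination then computes the message without finding the codeword. We call this *syndrome forwarding*.

Our main result is a converse showing that, as the link grows, nothing improves on the better of the two schemes. For every $a$ and $P$, it determines the link rate needed to come within $\eta$ of the unlimited-link secrecy capacity, up to an error that vanishes with $\eta$. We also give an explicit bound for finite links. For $a>1$ we do not determine the Gaussian secrecy capacity exactly at a finite link rate. For an erasure channel we obtain an exact answer to the secrecy version of Cover's question [8]: how fast must the link be to be as good as an unlimited one?

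The use of one linear map at two terminals is due to Körner and Marton [9]. Krithivasan and Pradhan [10] combined it with quantization. Lattice codes have been used with untrusted relays when two transmitted signals add over the air [11], as in compute-and-forward [12]. Here no two transmitted signals are superimposed, and the benefit of structure comes from the secrecy constraint. Modulo quantization for relay channels with correlated noises is studied in [13].

On the converse side, Wu, Barnes and Özgür [14] and El Gamal, Gohari and Nair [15] improved the cut-set bound without secrecy. They tracked the rate that the relay spends on describing its own noise. We track the same quantity, but need a sharp inequality for it. We obtain one from the I-MMSE relations [16], [17] and de Bruijn's identity [18], along a Gaussian observation process of the kind used in stochastic localization [19].

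Section II gives the achievable rate for a general channel. Section III describes the Gaussian and erasure models. Sections IV and V contain the achievable rate and the upper bounds for the Gaussian model. Section VI treats the erasure model. The longer proofs are in the appendices.

Logarithms are natural, except in Section VI, and $C(x)=\frac12\ln(1+x)$. We write $\mathrm{mmse}(A|B)=\mathbb E|A-\mathbb E[A|B]|^2$. From Section V on, signals are vectors of length $n$, and all entropies, mutual informations and mean squares are divided by $n$.

## II. Achievable Secrecy Rate for the General Channel with an Orthogonal Link

A memoryless channel $p(y_D,y_r|x)$ connects the source to the destination and the relay. A separate memoryless link of capacity $R_0$ connects the relay to the destination. The source and the relay may use private randomness. A rate is achievable if a uniform message $W$ of that rate can be decoded with vanishing error probability while $\frac1nI(W;Y_r^n)\to0$. The relay's own transmissions give it no further information [6, Remark 11]. The secrecy capacity $C_s(R_0)$ is the supremum of the achievable rates.

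*Theorem 1:* Let $q$ be prime. Let $U$ and $V$ take values in $\mathbb F_q$, with joint distribution $p(u,x)\,p(y_D,y_r|x)\,p(v|y_r)$. If the source has a power constraint $P$, assume $\mathbb EX^2<P$. Then
$$C_s(R_0)\ \ge\ \min\{H(U|Y_r),\ R_0+H(V|Y_r)\}-H(U-V|Y_D).\tag{1}$$

*Proof:* See Appendix A. ∎

*Remark 1:* The destination decodes only the difference $U^n-V^n$. In general it learns neither $U^n$ nor $V^n$. The relay sends about $H(U|Y_r)-H(V|Y_r)$ nats per symbol. This depends on what the *relay* does not know about the codeword. In compress-and-forward the link rate depends on what the *destination* does not know about the relay's observation. □

## III. Two Special Cases of the General Model

The first case is the Gaussian Model 2 of [6]:
$$Y_D=X+N_D,\qquad Y_r=aX+N_r,\qquad Y_R=bX_r+N_R.\tag{2}$$
The noises are independent standard Gaussians and $a>0$. The source and the relay have average powers $P$ and $P_r$, so that $e^{2R_0}=1+b^2P_r$. We write
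$$\alpha=a^2,\quad Y=Y_D,\quad Z=aY_r,\quad M=Y_R,\quad v(s)=\frac{P}{1+sP},\quad p=\frac1P+1+\alpha .$$
Thus $v(1+\alpha)=1/p$. With an unlimited link the secrecy capacity is [6]
$$C_\infty=C((1+\alpha)P)-C(\alpha P)=\tfrac12\ln\big(p\,v(\alpha)\big).\tag{3}$$
Our results are expressed through the constants
$$\gamma_{\rm CF}=\frac{\alpha P}{1+P},\qquad \gamma_{\rm SF}=\frac{1+P+\alpha P}{1+\alpha P}=p\,v(\alpha),\qquad \gamma=\min\{\gamma_{\rm CF},\gamma_{\rm SF}\}.\tag{4}$$

The second case has a binary input. Each symbol is erased at the relay with probability $\epsilon_r\in(0,1)$, and independently at the destination with probability $\epsilon_d\in(0,1)$. The destination knows both erasure patterns. Then $Y_r$ is a function of $(X,Y_D)$, so the channel belongs to the Cover-Kim deterministic class [20].

## IV. An Achievable Rate for the Gaussian Model

*Corollary 1:* For the channel (2) and every $R_0$,
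$$C_s(R_0)\ \ge\ C_\infty-C\big(\gamma e^{-2R_0}\big).\tag{5}$$

*Proof:* At full source power, the compress-and-forward rate of [6, Corollary 2] simplifies to (5) with $\gamma_{\rm CF}$ in place of $\gamma$. It remains to achieve (5) with $\gamma_{\rm SF}$.

By continuity in the power, we may evaluate (1) with $X\sim\mathcal N(0,P)$. The error
$$E=X-(Y+Z)/p\tag{6}$$
has variance $1/p$. Let $Q\sim\mathcal N(0,\theta)$ be independent of everything else, with $\theta=v(\alpha)e^{-2R_0}$. For $\varepsilon>0$ define the integers
$$U=\lfloor X/\varepsilon\rfloor,\qquad V=\lfloor (Z/p+Q)/\varepsilon\rfloor .$$
We have $H(U|Z)\ge h(X|Z)-\ln\varepsilon$ and $H(V|Z)\ge h(Q)-\ln\varepsilon$. Hence both terms of the minimum in (1) are at least $\frac12\ln(2\pi e\,v(\alpha)/\varepsilon^2)$.

The variable $\varepsilon(U-V)-Y/p$ differs from $E-Q$ by less than $\varepsilon$. Add an independent uniform variable on $[0,1]$ to $U-V$ and apply the maximum entropy bound. This gives
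$$H(U-V|Y)\le\tfrac12\ln\Big(2\pi e\big(\sqrt{1/p+\theta}+2\varepsilon\big)^2/\varepsilon^2\Big).$$

Now reduce $U$ and $V$ modulo $q$. The last entropy cannot increase. The other two are finite and are recovered as $q\to\infty$. Letting $\varepsilon\to0$ gives the rate
$$\tfrac12\ln\frac{v(\alpha)}{1/p+\theta}=C_\infty-C(\gamma_{\rm SF}e^{-2R_0}).\qquad∎$$

*Remark 2:* We have $\gamma_{\rm SF}<\gamma_{\rm CF}$ exactly when
$$a^2(a^2-1)>(1+1/P)^2.\tag{7}$$
At high power, the threshold for $a^2$ is the golden ratio. As an example take $a^2=P=10$ and $b^2P_r=99$, for which $C_\infty=0.068$ bit. The rate of [6, Corollary 2], optimized over the source power, is $0.036$ bit. Syndrome forwarding gives $0.060$ bit. □

## V. Upper Bounds for the Gaussian Model

Every code induces Markov chains $W-X-(Y,Z)$ and $M-Z-(W,X,Y)$. Fano's inequality, the secrecy constraint and the capacity of the link show that its rate $R_s$ satisfies
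$$R_s\le I(W;Y,M)-I(W;Z)+o(1),\qquad I(Z;M|Y)\le R_0.\tag{8}$$
Let $r=I(Z;M|X)$. This is the rate that the relay spends on its own noise.

### A. The Cost of a Coarse Description

*Theorem 2:* Assume the Markov chains above and $\mathbb E|X|^2\le P$. Let $0<D_0\le\frac{1}{72(1+p)^2}$. If $r\le\frac12\ln(\alpha/D_0)$, then
$$I(W;Y,M)-I(W;Z)\le C_\infty+\tfrac12\ln(1-D_0/p).\tag{9}$$

*Proof:* See Appendix B. ∎

Equality holds when $W=X$ is Gaussian and $M$ is $Z$ plus suitable Gaussian noise. The difficulty is that in a code $X$ is discrete and may be decodable from $(Y,Z)$.

We measure the distance of $X$ from a Gaussian as follows. Let $T_s=sX+B_s$, where $B$ is an independent standard Brownian motion. We call $T_s$ an observation of *level* $s$. Thus $Y$, $Z$ and $Y+Z$ have levels $1$, $\alpha$ and $1+\alpha$. Define
$$\delta(s)=\frac{v(s)-\mathrm{mmse}(X|T_s)}{v(s)^2},\qquad \Delta(s)=C(sP)-I(X;T_s)=\frac12\int_0^s v^2\delta .\tag{10}$$
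The last equality is the I-MMSE relation [16].

*Lemma 1:* For $s'\le s$,
$$\mathrm{mmse}\big(X-v(s)T_s\,\big|\,T_{s'}\big)=v(s)-v(s)^2\delta(s').\tag{11}$$
The functions $\delta$ and $\Delta$ are nonnegative and nondecreasing.

*Proof:* We have $X/v(s)-T_s=(X/v(s')-T_{s'})-(B_s-B_{s'})$, and the increment is independent of $(X,T_{s'})$. The left side of (11) is therefore $v(s)^2[1/v(s')-\delta(s')+s-s']$, which equals the right side. It is nonincreasing in $s'$ by data processing. Finally, $\delta(0)\ge0$ by the power constraint. ∎

### B. An Explicit Bound

*Theorem 3:* Let $\gamma_0=\alpha\,v(\max\{1,\alpha\})$. If $e^{2R_0}\ge72\gamma_0\,p(1+p)^2$, then
$$C_s(R_0)\le C_\infty-C(\gamma_0e^{-2R_0}).\tag{12}$$

*Proof:* Define $D_0$ by $D_0/(p-D_0)=\gamma_0e^{-2R_0}$. It meets the condition of Theorem 2. If $r\le\frac12\ln(\alpha/D_0)$, then (9) gives (12).

Otherwise use $R_0\ge I(Z;M|Y)\ge I(W;M|Y)+r$. The converse for the Gaussian wiretap channel [21] gives $I(W;Y)-I(W;Z)\le[C(P)-C(\alpha P)]^+$. Hence
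$$I(W;Y,M)-I(W;Z)\le[C(P)-C(\alpha P)]^++R_0-\tfrac12\ln(\alpha/D_0).$$
By the choice of $D_0$, this equals the right side of (12). ∎

*Remark 3:* For $a\le1$, the bounds (5) and (12) coincide. For $a>1$ we have $\gamma_{\rm SF}/\gamma_0=1+(1+1/P)/a^2$. When $a^2=P=10$, the two bounds are thus $0.45$ dB apart in $1+b^2P_r$, throughout the range of Theorem 3. □

### C. The Sharp Constant

To close the remaining gap, we must find how much of the dummy index the destination is forced to learn. Call a code *$\eta$-good* if
$$I(W;Y,M)-I(W;Z)\ge C_\infty-\eta,\qquad I(W;Z)\le\eta .$$
Below, $\eta$ is small, and the constants in $O(\cdot)$ depend only on $a$ and $P$.

The next lemma says that in every good code the destination nearly knows the vector $E$ of (6). Up to quantization noise, this is the vector that syndrome forwarding decodes.

*Lemma 2:* For an $\eta$-good code there is a variable $M'$ that contains $M$, satisfies $M'-Z-(W,X,Y)$, and has
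$$I(Z;M'|Y)\le I(Z;M|Y)+O(\eta^{1/5}),\qquad \mathrm{mmse}(E|W,Y,M')=O(\eta^{2/5}).\tag{13}$$

*Proof:* See Appendix C. ∎

*Theorem 4:* For every $a>0$ and $P>0$, as $R_0\to\infty$,
$$C_s(R_0)=C_\infty-\frac\gamma2\,e^{-2R_0}\Big(1+O\big(e^{-2R_0/5}\big)\Big).\tag{14}$$

*Proof:* Corollary 1 gives achievability. For the converse, take an $\eta$-good code.

First apply Theorem 2 with $D_0=2\eta p$. Since $\frac12\ln(1-2\eta)<-\eta$, we must have
$$r>\tfrac12\ln\frac{\alpha}{2\eta p}.\tag{15}$$

Next,
$$C_\infty-\eta\le I(X;Y|Z)=C_\infty-\tfrac12\int_\alpha^{1+\alpha}v^2\delta .$$
Lemma 1 then gives $\delta(\alpha)=O(\eta)$, and so $\Delta(\alpha)=O(\eta)$. For $s\le\alpha$ we have $I(X;T_s|W)=I(X;T_s)-I(W;T_s)$ and $I(W;T_s)\le\eta$. Since $I(X;T_s|W)$ is nondecreasing in $s$, it follows for every $s$ that
$$I(X;T_s|W)\ge\tfrac12\ln\frac{P}{\max\{v(s),v(\alpha)\}}-O(\eta).\tag{16}$$

Let $k=\eta^{-1/5}$ and $\tilde E=E+N/\sqrt k$, where $N$ is an independent standard Gaussian vector. By (13),
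$$I(X,Z;\tilde E|W,Y,M')\le\tfrac k2\,\mathrm{mmse}(E|W,Y,M')=O(\eta^{1/5}).$$
Therefore
$$\begin{aligned}
R_0&\ge I(W;M'|Y)+I(X,Z;M'|W,Y)-O(\eta^{1/5})\\
&\ge I(W;M|Y)+I(X,Z;M',\tilde E|W,Y)-O(\eta^{1/5})\\
&\ge I(W;M|Y)+I(X;\tilde E|W,Y)+r-O(\eta^{1/5})\\
&=I(W;Y,M)-I(X;Y)+I(X;Y,\tilde E|W)+r-O(\eta^{1/5}).
\end{aligned}\tag{17}$$

The pair $(Y,\tilde E)$ is a linear Gaussian observation of $X$, so it is equivalent to $T_s$ for some $s$. This level does not depend on the law of $X$, and we compute it for Gaussian $X$. In that case $E$ is independent of $(Y,Z)$, and $X=(Y+Z)/p+E$ gives
$$v(s)=\frac{\mathrm{Var}(Z|Y)}{p^2}+\frac1{p+k}=\frac{\gamma_{\rm CF}}p+O(\eta^{1/5}).$$

Insert (15) and (16) into (17). Use $I(W;Y,M)\ge\frac12\ln\gamma_{\rm SF}-\eta$, $I(X;Y)\le C(P)$ and $v(\alpha)=\gamma_{\rm SF}/p$. The result is
$$R_0\ge\frac12\ln\frac{\gamma_{\rm SF}\,\gamma_{\rm CF}}{2\eta\max\{\gamma_{\rm CF},\gamma_{\rm SF}\}}-O(\eta^{1/5})=\frac12\ln\frac{\gamma}{2\eta}-O(\eta^{1/5}).\tag{18}$$
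An $\eta$-good code exists for every $\eta>C_\infty-C_s(R_0)$, and this difference is $O(e^{-2R_0})$ by Corollary 1. Letting $\eta$ decrease to it proves (14). ∎

*Remark 4:* Suppose that the destination recovers the transmitted codeword, so that $H(X|Y,M)=o(1)$. Then $I(X;Y,M|W)\ge I(X;Z|W)-o(1)$, and hence
$$R_0\ge I(X;M|Y)+r\ge I(W;Y,M)-I(X;Y)+I(X;Z|W)+r-o(1).$$
Using (15), and (16) with $s=\alpha$, we get (18) with $\gamma_{\rm CF}$ in place of $\gamma$. Under (7), *every* scheme that decodes the codeword is thus suboptimal at large $R_0$, whatever input distribution, power control or time sharing it uses. To approach $C_\infty$ it needs asymptotically $\gamma_{\rm CF}/\gamma_{\rm SF}$ times the optimal relay power. This factor is $9.2$ dB for $a^2=P=10$, and it grows linearly in $a^2$. □

## VI. The Erasure Relay Channel

In this section information is measured in bits, and $C_\infty=\epsilon_r(1-\epsilon_d)$. This is the maximum of $I(X;Y_D|Y_r)$, so it bounds the secrecy rate for every $R_0$.

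*Theorem 5:* For the erasure model, $C_s(R_0)=C_\infty$ if and only if
$$R_0\ge\min\{\epsilon_r,\ \epsilon_d(1-\epsilon_r)\}.\tag{19}$$

*Proof:* Let $X$ be uniform. In Theorem 1 take $q=2$ and $U=X$. Let $V=X$ if the relay receives the symbol, and $V=0$ otherwise. Then $H(U|Y_r)=\epsilon_r$, $H(V|Y_r)=0$ and $H(U-V|Y_D)=\epsilon_r\epsilon_d$, so $R_0=\epsilon_r$ suffices. Compress-and-forward with a lossless description [6, Theorem 1] shows that $R_0=H(Y_r|Y_D)=\epsilon_d(1-\epsilon_r)$ also suffices.

For the converse, take codes whose rates tend to $C_\infty$. Let $\mathcal A$ and $\mathcal B$ be the sets of positions received by the destination and the relay. Let $M$ be the output of the link. All quantities are conditioned on $(\mathcal A,\mathcal B)$.

Secrecy gives $I(W;M,X_{\mathcal A\cap\mathcal B})=o(1)$. Hence
$$C_\infty-o(1)\le I(W;X_{\mathcal A\setminus\mathcal B}|M,X_{\mathcal A\cap\mathcal B})\le C_\infty-H(X_{\mathcal A\setminus\mathcal B}|W,M,X_{\mathcal A\cap\mathcal B}).$$
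Given $\mathcal B$, the set $\mathcal A\setminus\mathcal B$ is a random subset of $\mathcal B^c$ of density $1-\epsilon_d$. It is independent of $(W,X,M,\mathcal A\cap\mathcal B)$. By Shearer's inequality, the last entropy is at least $(1-\epsilon_d)H(X_{\mathcal B^c}|W,M,X_{\mathcal A\cap\mathcal B})$. With Fano's inequality this yields $H(W,X_{\mathcal B^c}|M,X_{\mathcal A})=o(1)$. Therefore
$$R_0\ge I(W,X_{\mathcal B^c};M|X_{\mathcal A})\ge C_\infty+H(X_{\mathcal A\cup\mathcal B^c}|W)-(1-\epsilon_d)-o(1).\tag{20}$$

Let $\mathcal S$ contain each position independently with probability $\pi$, and put $f(\pi)=H(X_{\mathcal S}|\mathcal S)$. By submodularity $f$ is concave. The secrecy rate is at most $f(1-\epsilon_r\epsilon_d)-f(1-\epsilon_r)+o(1)$, and the two arguments differ by $C_\infty$. So $f(\pi)\ge\pi-o(1)$ for $\pi\le1-\epsilon_r$. Secrecy and monotonicity then give, for every $\pi$,
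$$H(X_{\mathcal S}|W,\mathcal S)\ge\min\{\pi,1-\epsilon_r\}-o(1).$$
The set $\mathcal A\cup\mathcal B^c$ has density $1-\epsilon_d(1-\epsilon_r)$. Substituting into (20) gives (19). ∎

*Remark 5:* Let $\epsilon_r<\epsilon_d$, and consider the most general rate in [6, Remark 4], with any prefix variable $U$ and any quantizer. Let $V$ denote the quantizer output for an unerased symbol, together with the relay input. The link constraint implies $\epsilon_d(1-\epsilon_r)I(X;V)\le R_0$. The secrecy rate is
$$\epsilon_d(1-\epsilon_r)I(U;V)-(\epsilon_d-\epsilon_r)I(U;X)\le C_\infty I(U;V)\le\frac{R_0}{\epsilon_d(1-\epsilon_r)}\,C_\infty .$$
This bound is linear in $R_0$, so it survives time sharing. At $R_0=\epsilon_r$ the secrecy capacity is $C_\infty$, and the fraction of it achieved in [6] tends to zero with $\epsilon_r$. □

## VII. Conclusion

An untrusted relay that hears the source well should help the destination compute the message, rather than help it find the codeword. For the Gaussian channel, the better of syndrome forwarding and compress-and-forward attains the exact speed at which the secrecy capacity approaches its limit, and (7) separates the two regimes. For the erasure channel, the same pair of schemes attains the exact saturation rate of the link. It remains open whether (5) is exactly the Gaussian secrecy capacity for $a>1$ and large finite $R_0$. The capacity with a weak link also remains open.

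## Appendix A
## Proof of Theorem 1

We use the binning method of [22] with a single linear hash. Choose
$$H(U-V|Y_D)<\rho_1<\rho<\min\{H(U|Y_r),\ R_0+H(V|Y_r)\}.$$
If this is impossible, there is nothing to prove. The inequalities are strict, so we may lower $R_0$ slightly and treat the link as noiseless. The relay sends its index with a channel code during the following block.

Let $G$ be a uniformly random matrix over $\mathbb F_q$ with $n$ columns and $n\rho/\ln q$ rows; we ignore rounding. Split its rows in two ways:

- into $G_1$ of rate $\rho_1$ and $G_W$ of rate $\rho-\rho_1$;
- into $G_2$ of rate $[\rho-R_0]^+$ and $G_M$ of rate at most $R_0$.

First let $(U,X,Y_D,Y_r,V)$ be i.i.d. sequences. Random linear maps form a universal hash family. Privacy amplification [23] and Slepian-Wolf coding [24] therefore give the following, on average over $G$ and with error $o(1)$ in total variation or in probability.

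1) $GU$ is uniform and independent of $Y_r$, because $\rho<H(U|Y_r)$.
2) $G_2V$ is uniform and independent of $Y_r$, because $G_2$ is empty or has rate below $H(V|Y_r)$. Since $V$ is generated from $Y_r$ alone, $G_2V$ is also independent of $(U,X,Y_D,Y_r)$.
3) $U-V$ can be decoded from $G_1(U-V)$ and $Y_D$, because $\rho_1>H(U-V|Y_D)$.

The code uses uniform vectors $S_1$ and $S_2$ known to all nodes. The source draws $(U,X)$ from the i.i.d. law conditioned on $G_WU=W$ and $G_1U=S_1$. The relay draws $V$ from its conditional law given $Y_r$ and $G_2V=S_2$, and sends $G_MV$. If a conditioning event is null, the choice is arbitrary. By 1) and 2), the joint law under this code is within $o(1)$ of the i.i.d. law in total variation.

The destination knows $GV$ from $S_2$ and $G_MV$. It forms $S_1-G_1V=G_1(U-V)$ and decodes $U-V$ by 3). It outputs
$$G_W(U-V)+G_WV=W.$$
By 1), the pair $(W,Y_r)$ is within $o(1)$ of a product law, on average over $(G,S_1,S_2)$. A codeword that violates the power constraint is replaced by zero, which happens with vanishing probability.

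Fix a value of $(G,S_1,S_2)$ for which all these errors vanish. Since $W$ has finite rate, continuity of conditional entropy shows that the normalized leakage tends to zero. The rate $\rho-\rho_1$ can be taken arbitrarily close to (1). ∎

## Appendix B
## Proof of Theorem 2

We deform the system continuously. The direct observation is weakened, and the destination is given more and more information about the relay's observation. In the second part of the path, the relay's observation is also strengthened slightly.

### A. The Path

For $0\le\tau<\frac34$, put
$$s=1+\alpha-\tau,\qquad v=v(s)=\frac1{p-\tau},\qquad \kappa=\frac{D_0}{p}\min\{1,3-4\tau\}.$$
Let $\nu=-\kappa'/\kappa$. It equals $0$ for $\tau<\frac12$ and $1/(\frac34-\tau)$ afterwards. Define
$$D=\frac\kappa v,\quad\lambda=\frac\kappa{1-\kappa},\quad A=(1+\lambda)v,\quad g=(1+\lambda)\nu D,\quad\omega=1+g,\quad u=\frac{v\omega+2\nu}D .$$
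Since $p>1$, each of $\kappa$, $D$ and $\mu:=D_0p$ is at most $1/288$. Also $\nu D\le4D_0$. Direct computation gives
$$\lambda=AD,\qquad D'=g-uD^2,\qquad \omega-uD^2=1-\kappa-\nu D>0.\tag{21}$$

Embed the original $Y$ and $Z$ in two conditionally independent copies of the process $T$. From now on, $Z_0$ denotes the original relay observation. At time $\tau$, $Y$ denotes the first copy at level $1-\int_0^\tau\omega$, and $Z$ denotes the second at level $\alpha+\int_0^\tau g$. The levels sum to $s$. The first stays positive, because $\int g\le2D_0$.

Let $d\Omega=uZ\,d\tau+\sqrt u\,d\tilde B$, where $\tilde B$ is a new Brownian motion. Put
$$M_\tau=(M,\Omega_{[0,\tau]}),\qquad O=(Y,M_\tau).$$
Given $Z$, the past of the second copy is a Brownian bridge independent of $(W,X,Y)$. So $M_\tau-Z-(W,X,Y)$ is a Markov chain at all times.

Write $\langle\cdot,\cdot\rangle$ for the trace of the conditional covariance given $O$, averaged and divided by $n$. Let $\|\cdot\|$ be the associated seminorm. Define
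$$E=X-v(Y+Z),\qquad d=\mathrm{mmse}(Z|X,M_\tau),\qquad \mathcal H=h(Z|X,M_\tau)-\tfrac12\ln(2\pi eD).$$
The hypothesis on $r$ says that $\mathcal H(0)\ge0$. For $\Theta\in\{W,X\}$ let
$$\Phi_\Theta(\tau)=I(\Theta;O)-I(\Theta;Z_0)+\lambda\mathcal H-C\big(P(s-D)\big).$$
It suffices to prove $\Phi_W(0)\le-C(\alpha P)$.

As $\tau\to\frac34$, we have $\limsup\lambda\mathcal H\le0$, because $d$ is bounded and $\lambda=O(D)$. Moreover $I(X;O)\le I(X;T_s)$. Since $\Delta$ is nondecreasing,
$$\limsup_{\tau\to3/4}\Phi_X\le\Delta(\alpha)-\Delta(\alpha+\tfrac14)-C(\alpha P)\le-C(\alpha P).\tag{22}$$

### B. Derivatives

Let a bar denote conditional expectation given $(\Theta,O)$. Apply the I-MMSE relation [16] to $Y$ and Duncan's theorem [17] to $\Omega$, with and without conditioning on $\Theta$. Together with (21), this gives
$$2\frac{d}{d\tau}I(\Theta;O)=u\|\bar Z\|^2-\omega\|\bar X\|^2,\qquad 2\frac d{d\tau}C\big(P(s-D)\big)=A(uD^2-\omega).\tag{23}$$

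For $\tau>\frac12$, the law of $Z$ given $(X,M_\tau,Z_0)$ is Gaussian with a deterministic positive variance. The law of $Z$ given $(X,M_\tau)$ is therefore a Gaussian convolution. Its score $\xi=-\nabla_z\ln p(Z|X,M_\tau)$ has a finite mean square $J$.

Over a short interval, Duncan's theorem shows that the new part of $\Omega$ lowers $h(Z|X,M_\tau)$ at rate at most $ud/2$. The new Gaussian increment of $Z$ cannot lower this entropy, and by de Bruijn's identity [18] it raises it at rate $gJ/2$. Hence $\mathcal H$ is locally the sum of a nondecreasing function and a Lipschitz function, and almost everywhere
$$2\mathcal H'\ge g(J-1/D)-u(d-D).\tag{24}$$
The first term is absent for $\tau<\frac12$. In particular, lower bounds on $\Phi_\Theta'$ may be integrated.

### C. The Gaussian Part of the Observation

Let $\Gamma$ be the variance per coordinate of $Z$ given $(X,\Omega_{[0,\tau]})$. It solves the Riccati equation $\Gamma'=g-u\Gamma^2$. We claim that
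$$\Gamma\le\mu/\tau\quad(\tau\le\tfrac12),\qquad \Gamma\le8\mu(\tfrac34-\tau)\quad(\tau\ge\tfrac12).\tag{25}$$
For $\tau<\frac12$, we have $(1/\Gamma)'=u\ge1/\mu$. For $\tau>\frac12$, write the claimed bound as $\Gamma_1=zD$, where $z=2p^2v\ge2$. Then
$$\Gamma_1'-g+u\Gamma_1^2\ge\nu D\,(2z^2-z-1-\lambda)>0,$$
and the comparison principle proves the claim.

Let $\hat Z$ be the linear functional of $\Omega_{[0,\tau]}$ that equals $\mathbb E[Z|\Omega_{[0,\tau]}]$ when $X=0$. The law of $(Z,\Omega_{[0,\tau]})$ given $X=x$ is its law given $X=0$, tilted by $e^{x\cdot Z}$. Therefore $\hat Z$ and $Z-\hat Z$ are conditionally independent observations of $X$, and the second has level $\Gamma$. Thus $(Y+\hat Z,\,Y+Z)$ is distributed as $(T_{s-\Gamma},T_s)$, jointly with $(W,X)$. Since $Y+\hat Z$ is a function of $O$, Lemma 1 gives
$$\|E\|^2\le v-v^2\delta(s-\Gamma).\tag{26}$$

### D. The Interval $0<\tau<\frac12$

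Take $\Theta=W$. Here $\omega=1$, $u=v^2/\kappa$, and $\lambda$ is constant. By (23) and (24),
$$2\Phi_W'\ge u\|\bar Z\|^2-\|\bar X\|^2-(1+\lambda)v^2d+A.$$
We use two estimates:
$$\|\bar X\|^2=\|\bar E+v\bar Z\|^2\le(1+\lambda)\|\bar E\|^2+u\|\bar Z\|^2,$$
$$v^2d=\mathrm{mmse}(E|W,X,O)\le\|E\|^2-\|\bar E\|^2 .$$
With (26) they give
$$2\Phi_W'\ge(1+\lambda)(v-\|E\|^2)\ge v^2\delta(s-\Gamma).$$

Put $\delta_*=\delta(\alpha+\frac12)$. By (25), $s-\Gamma\ge\alpha+\frac12$ whenever $\tau+\mu/\tau\le\frac12$. This holds on an interval of length $\sqrt{1/4-4\mu}>0.48$. Hence
$$2\big[\Phi_W(\tfrac12)-\Phi_W(0)\big]\ge0.48\,\delta_*/p^2.\tag{27}$$

At $\tau=\frac12$, the variable $O$ contains an observation of level $s-\Gamma\ge\alpha$. So $I(X;O|W)\ge I(X;Z_0|W)$, which means that
$$\Phi_W(\tfrac12)\le\Phi_X(\tfrac12).\tag{28}$$

### E. The Interval $\frac12<\tau<\frac34$

Take $\Theta=X$, so that $\|\bar X\|=\|X\|$ and $\|\bar Z\|^2=\|Z\|^2-d$. By (23) and (24),
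$$2\Phi_X'\ge-\omega(\|X\|^2-A)+u\big(\|Z\|^2-(1+\lambda)D\big)-(1+\lambda)u(d-D)+\lambda g\Big(J-\frac1D\Big)+2\lambda'\mathcal H .$$

Put $K=Z-DX$ and $F=K-D\xi$. Integration by parts gives $\langle\xi,X\rangle=0$ and $\langle\xi,Z\rangle=1$. Hence
$$\|F\|^2=\|K\|^2-2D+D^2J,\qquad\langle E,F\rangle=\langle E,K\rangle+\kappa .\tag{29}$$
We also have
$$2\mathcal H\le\frac{d-D}D,\qquad d\le\|K\|^2,\qquad \frac{\lambda g}{D^2}=-\frac{\lambda'}D=(1+\lambda)^2v\nu .$$
Using these and the first identity in (29), we eliminate $\mathcal H$, $d$ and $J$:
$$\begin{aligned}2\Phi_X'\ge{}&-\omega(\|X\|^2-A)+u\big(\|Z\|^2-(1+\lambda)D\big)\\&-(1+\lambda)^2(u-v^2\omega)(\|K\|^2-D)+(1+\lambda)^2v\nu\|F\|^2 .\end{aligned}$$

Up to functions of $O$, we have $X=(1+\lambda)(E+vK)$ and $Z=(1+\lambda)(K+DE)$. On substitution the terms in $\|K\|^2$ cancel. Since $uD-v\omega=2\nu$, the second identity in (29) gives
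$$2\Phi_X'\ge(1+\lambda)^2\Big[(\omega-uD^2)(v-\|E\|^2)+4\nu\langle E,F\rangle+v\nu\|F\|^2\Big].\tag{30}$$
The first term in the bracket is nonnegative by (21) and (26).

By the Markov chain $M_\tau-Z-X$, the density of $Z$ given $X=x$ and $M_\tau=m$ is proportional to $e^{x\cdot z}\varphi_m(z)$, for a function $\varphi_m$ that does not depend on $x$. So $F=Z-D(X+\xi)$ is a function of $(Z,M_\tau)$. It is therefore orthogonal to $E-\mathbb E[E|Y,Z]=X-\mathbb E[X|Y,Z]$. By the Cauchy-Schwarz inequality, (10) and (26),
$$\langle E,F\rangle^2\le\|F\|^2\big(\|E\|^2-\mathrm{mmse}(X|T_s)\big)\le\|F\|^2v^2\big[\delta(s)-\delta(s-\Gamma)\big].$$
Minimizing (30) over $\|F\|$ gives
$$2\Phi_X'\ge-4(1+\lambda)^2v\nu\,\big[\delta(s)-\delta(s-\Gamma)\big].$$

Put $w=\frac34-\tau$ and $f(w)=\delta(\alpha+\frac14+w)$. The function $f$ is nondecreasing, with values in $[0,\delta_*]$. By (25) and a change of variable,
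$$\int\nu\,[\delta(s)-\delta(s-\Gamma)]\,d\tau\le\int_0^{1/4}\frac{f(w)-f((1-8\mu)w)}w\,dw\le\delta_*\ln\frac1{1-8\mu}.$$
The total decrease of $2\Phi_X$ on this interval is thus at most
$$\frac{34\mu\,\delta_*}{p-\frac34}\le\frac{34D_0(1+p)^2\,\delta_*}{p^2}\le\frac{0.48\,\delta_*}{p^2}.\tag{31}$$
Here we used $\kappa,\mu\le1/288$, and $p^3\le(p-\frac34)(1+p)^2$ for $p\ge1$.

The gain (27) covers the loss (31). With (28) and (22), this proves $\Phi_W(0)\le-C(\alpha P)$. ∎

## Appendix C
## Proof of Lemma 2

Use the observation processes of Appendix B with $g=0$, $\omega=1$ and the constant rate $u=\eta^{-2/5}$. Run them for $0\le\tau\le\tau_0=\eta^{3/5}$. As before, $v=1/(p-\tau)$. Let
$$E_\tau=X-v(Y+Z),\qquad x(\tau)=\mathrm{mmse}(E_\tau|W,O).$$
The power constraint gives $\mathbb E|E_\tau|^2\le v$, so $\|\bar E_\tau\|^2\le v-x(\tau)$. By the first identity in (23),
$$2\frac d{d\tau}I(W;O)=u\|\bar Z\|^2-\|\bar E_\tau+v\bar Z\|^2\ge-\frac{\|\bar E_\tau\|^2}{1-v^2/u}\ge x(\tau)-v-O(1/u).$$

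At $\tau=0$, the difference $I(W;O)-I(W;Z)$ is at least $C_\infty-\eta$. At $\tau=\tau_0$, it is at most
$$I(X;Y|Z)\le C_\infty-\tfrac12\int_0^{\tau_0}v\,d\tau .$$
Integration therefore gives $\int_0^{\tau_0}x\,d\tau\le2\eta+O(\tau_0/u)$. So $x(\tau)=O(\eta^{2/5})$ for some $\tau\le\tau_0$.

Take $M'=M_{\tau_0}$, and let $Y$ again denote the original observation. Conditioning on $(W,Y,M')$ in place of $(W,O)$ cannot increase the error in estimating $X-vZ$. Replacing $v$ by $1/p$ changes the root mean square error by $O(\tau_0)$. This proves the second claim in (13). The first claim follows from
$$I(Z;\Omega_{[0,\tau_0]}|Y,M)\le\tfrac12u\tau_0\,\mathbb E|Z|^2=O(\eta^{1/5}).\qquad∎$$

## References

[1] C. E. Shannon. Communication Theory of Secrecy Systems. *Bell System Technical Journal*, 28(4), 1949.

[2] A. D. Wyner. The Wire-tap Channel. *Bell System Technical Journal*, 54(8), 1975.

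[3] I. Csiszár and J. Körner. Broadcast Channels with Confidential Messages. *IEEE Transactions on Information Theory*, 24(3), 1978.

[4] Y. Oohama. Relay Channels with Confidential Messages. arXiv:cs/0611125.

[5] Y. Oohama and S. Watanabe. Capacity Results for Relay Channels with Confidential Messages. arXiv:1009.5829.

[6] X. He and A. Yener. Cooperation with an Untrusted Relay: A Secrecy Perspective. arXiv:0910.1511.

[7] T. M. Cover and A. El Gamal. Capacity Theorems for the Relay Channel. *IEEE Transactions on Information Theory*, 25(5), 1979.

[8] T. M. Cover. The Capacity of the Relay Channel. In *Open Problems in Communication and Computation*, Springer, 1987.

[9] J. Körner and K. Marton. How to Encode the Modulo-Two Sum of Binary Sources. *IEEE Transactions on Information Theory*, 25(2), 1979.

[10] D. Krithivasan and S. S. Pradhan. Lattices for Distributed Source Coding: Jointly Gaussian Sources and Reconstruction of a Linear Function. *IEEE Transactions on Information Theory*, 55(12), 2009.

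[11] X. He and A. Yener. Strong Secrecy and Reliable Byzantine Detection in the Presence of an Untrusted Relay. arXiv:1004.1423.

[12] B. Nazer and M. Gastpar. Compute-and-Forward: Harnessing Interference Through Structured Codes. *IEEE Transactions on Information Theory*, 57(10), 2011.

[13] Y. Guo, S. C. Draper, and W. Yu. Modulo Quantization Coding for Primitive Relay and Diamond Channels with Correlated Noises. arXiv:2606.22313.

[14] X. Wu, L. P. Barnes, and A. Özgür. "The Capacity of the Relay Channel": Solution to Cover's Problem in the Gaussian Case. *IEEE Transactions on Information Theory*, 65(1), 2019.

[15] A. El Gamal, A. Gohari, and C. Nair. A Strengthened Cutset Upper Bound on the Capacity of the Relay Channel and Applications. arXiv:2101.11139.

[16] D. Guo, S. Shamai, and S. Verdú. Mutual Information and Minimum Mean-Square Error in Gaussian Channels. *IEEE Transactions on Information Theory*, 51(4), 2005.

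[17] T. E. Duncan. On the Calculation of Mutual Information. *SIAM Journal on Applied Mathematics*, 19(1), 1970.

[18] A. J. Stam. Some Inequalities Satisfied by the Quantities of Information of Fisher and Shannon. *Information and Control*, 2(2), 1959.

[19] R. Eldan. Thin Shell Implies Spectral Gap up to Polylog via a Stochastic Localization Scheme. *Geometric and Functional Analysis*, 23(2), 2013.

[20] Y. H. Kim. Capacity of a Class of Deterministic Relay Channels. *IEEE Transactions on Information Theory*, 54(3), 2008.

[21] S. Leung-Yan-Cheong and M. Hellman. The Gaussian Wire-tap Channel. *IEEE Transactions on Information Theory*, 24(4), 1978.

[22] M. H. Yassaee, M. R. Aref, and A. Gohari. Achievability Proof via Output Statistics of Random Binning. *IEEE Transactions on Information Theory*, 60(11), 2014.

[23] C. H. Bennett, G. Brassard, C. Crépeau, and U. M. Maurer. Generalized Privacy Amplification. *IEEE Transactions on Information Theory*, 41(6), 1995.

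[24] D. Slepian and J. K. Wolf. Noiseless Coding of Correlated Information Sources. *IEEE Transactions on Information Theory*, 19(4), 1973.
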